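# Least Squares Log-Rank Test: Guaranteed Power Gain, Cox Efficiency and Universal Applicability

Claude

*Autonomous unpublished manuscript*

## Abstract

We study covariate adjustment of log-rank type tests by least squares within risk sets, for trials with staggered entry and covariate-adaptive randomization. No model is assumed for the effect of the covariates. We prove that adjustment keeps the null limit of the log-rank process and can only increase its drift when treatment changes the time scale, as it does in Cox, accelerated failure time and linear transformation models. The same test is efficient when a working Cox model is correct, and we show that no test guaranteeing a gain against all alternatives has this property. We also characterize the treatment effects for which stratification never loses power. With enough regressors, the test is valid and efficient under censoring at random, without weighting.

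## 1 Introduction

A covariate-adjusted test for a time-to-event outcome should do three things. It should stay valid when its working model is wrong, lose no power relative to the log-rank test, and be efficient when the Cox model is right.

Robust Cox score tests meet the first and third requirements (Lin and Wei, 1989; DiRienzo and Lagakos, 2001), but can fail the second (Kong and Slud, 1997). Augmented log-rank tests meet the first two (Lu and Tsiatis, 2008). Ye, Shao and Yi (2024) gave an augmented test with one formula for all common covariate-adaptive designs, and Krotka and Magirr (2026) and Zhu et al. (2026) refined its finite-sample behavior.

Ye, Shao and Yi (2024) left two further questions. One is whether the stratified log-rank test is more efficient than the unstratified one, which they call a standing problem. The other is how to test under censoring at random with a covariate-adaptive design.

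We address all of these with one statistic. At each failure, the log-rank test compares the treatment of the failing patient with the average treatment in the risk set. We replace that average by a least squares fit on the covariates, and prove the following.

1. The null limit is the one the log-rank test has under simple randomization, jointly over weights and interim analyses. This holds under covariate-adaptive designs, with up to nearly $n/\log n$ regressors.
2. If treatment changes the time scale, adding regressors never lowers power, however wrong the working model is. The guarantee covers group sequential and maximum-combination tests with their usual critical values.
3. Stratification never lowers the power of any weighted log-rank test if and only if the effect is locally a time change plus a common additive hazard.
4. With a fitted Cox risk score as one regressor, the test is efficient under the Cox model. No test is both efficient there and at least as powerful as the log-rank test against every beneficial alternative, so some restriction in item 2 is unavoidable.
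5. Under censoring at random, the same formula is valid and efficient under a product condition on two approximation errors.

The statistic itself is not new. It is the test of Aalen (1980, 1989) for one coefficient of his additive hazards model. Under simple randomization, Vansteelandt, Martinussen and Tchetgen Tchetgen (2014) showed that Aalen's estimator is robust to misspecification and that adjustment does not change its variance. They therefore saw the main reasons for adjusting elsewhere than in efficiency. We find a guaranteed gain in the mean of the statistic. A gain of this kind was known for a correctly specified Cox model (Lagakos and Schoenfeld, 1984; Morgan, 1986; Ye and Shao, 2020). To our knowledge, the guarantee under misspecification and its converse are new.

All results are asymptotic, and power is evaluated at local alternatives. Like the Cox and stratified tests, ours tests a conditional null hypothesis. It does not dominate augmented tests at every alternative, and by item 4 it could not.

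## 2 Preliminaries

Let $W$ be a random vector of baseline covariates, observed or not. Let $T_j$ and $C_j$ be the potential failure and censoring times under treatment $j=0,1$. The $n$ patients are independent copies of $(W,T_0,T_1,C_0,C_1)$. Patient $i$ receives treatment $I_i$, with target proportions $\pi_1=\pi\in(0,1)$ and $\pi_0=1-\pi$. The at-risk indicator and failure counting process are $Y_i(t)$ and $N_i(t)$, where $t\in[0,\tau]$ is time since entry. Integrals without limits are over $[0,\tau]$.

The entry times $v_1\le\dots\le v_n$ are nonrandom, and their empirical distribution converges weakly to a distribution function $H$. An analysis at calendar time $s$ uses the risk sets
$$R(s,t)=\{i:\ Y_i(t)=1,\ v_i+t\le s\}.$$
Administrative censoring may thus be determined by the order of arrival. Our condition on the design is as follows.

**(D)** $Z$ is an observed function of $W$ with finitely many levels, each of positive probability. Given $Z_1,\dots,Z_n$, the assignments are independent of all the patient vectors. For every level $z$ and $u\in[0,1]$, $\ n^{-1}\sum_{i\le nu}1(Z_i=z)(I_i-\pi)\xrightarrow{p}0$.

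For a sequential rule that does not depend on $n$, this follows from condition (D) of Ye, Shao and Yi (2024). Simple randomization satisfies it with $Z$ constant.

The null hypothesis $H_0$ says that $T_0$ and $T_1$ have the same hazard $\lambda(t,W)$ given $W$. Write $S(t,W)=\exp\{-\int_0^t\lambda(u,W)du\}$ and $G_j(t,W)=\mathrm{pr}(C_j\ge t\mid W)$.

**(C)** $T_j\perp C_j\mid W$. For a constant $K$, $\ 0<\lambda\le K$ and $G_j\ge1/K$ on $[0,\tau]$.

**(CR)** The ratio $G_1(t,W)/G_0(t,W)$ does not depend on $W$.

Condition (CR) is due to Kong and Slud (1997). It lets censoring depend on both treatment and covariates, and we remove it in Section 6. Define $\mu=\pi_1G_1/(\pi_1G_1+\pi_0G_0)$ and
$$\rho=\pi_1G_1S(1-\mu)=\pi_0G_0S\mu=\sum_{j}\pi_jG_jS\,(j-\mu)^2. \tag{1}$$
The function $\rho(t,W)$ lies between two positive constants. Under (CR), $\mu$ depends on $t$ only, so each $G_jS$ is $\rho$ times a function of $t$. We use the inner product $\langle f,g\rangle_t=E\{\rho(t,W)f(W)g(W)\}$, with norm $\|\cdot\|_t$. Local alternatives are specified by the next condition.

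**(A)** Under treatment $j$ the hazard is $\lambda(t,W)\{1-n^{-1/2}h_{jn}(t,W)\}$, where the $h_{jn}$ are uniformly bounded and converge pointwise to $h_j$. The laws of $W$ and of $C_j$ given $W$ are fixed.

To first order, treatment lowers the cumulative hazard by $n^{-1/2}D$, where
$$D(t,W)=\int_0^t(h_1-h_0)\lambda\,du .$$
The case $h_{0n}=h_{1n}$ is a sequence of null distributions. We call a test valid if its limiting rejection probability is at most $\alpha$ along every such sequence. Tests are one-sided unless stated otherwise, and $z_\alpha=\Phi^{-1}(1-\alpha)$.

## 3 Least Squares Log-Rank Test

Let $\mathcal L=\mathcal L_n$ be a $p_n$-dimensional space of square integrable functions of observed covariates, for example the span of the stratum indicators and some further regressors. Regress $I_i$ on $\mathcal L$ by least squares over $i\in R(s,t)$, and let $\hat I_i(s,t)$ be the fitted value. Put $\hat\varepsilon_i(s,t)=\hat I_i(s,t)-I_i$ for $i\in R(s,t)$, and $\hat\varepsilon_i(s,t)=0$ otherwise.

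For bounded weight functions $w_k$ and analysis times $s_k$, $k=1,\dots,q$, define
$$\hat U_k=\frac1n\sum_{i}\int w_k(t)\hat\varepsilon_i(s_k,t)\,dN_i(t),\qquad 
\hat\Sigma_{kl}=\frac1n\sum_i\int w_kw_l\,\hat\varepsilon_i(s_k,t)\hat\varepsilon_i(s_l,t)\,dN_i(t).$$
The test statistics are $\mathcal T_k=\sqrt n\,\hat U_k/\hat\Sigma_{kk}^{1/2}$, and large values favor treatment 1. For a single analysis with $w=1$ we write $\mathcal T_{\rm LS}$.

If $\mathcal L$ is the space $\mathcal L_{\rm L}$ of constants, then $-\hat U_k$ is the weighted log-rank numerator. If $\mathcal L$ is spanned by stratum indicators, it is the stratified numerator.

**(X)** $\mathcal L_n$ contains all functions of $Z$. For a basis $x_n(W)$ with $E(x_nx_n^\top)$ equal to the identity, there are constants $\zeta_n$ such that $\zeta_n^2\log(2p_n)=o(n)$ and
$$\eta_n=\sup_{|u|=1}E\{(u^\top x_n)^2\,1(|x_n|>\zeta_n)\}\to0 .$$

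The second part of (X) holds in each of the following cases:

- the space is fixed;
- the strata have smallest probability of larger order than $(\log n)/n$;
- $p_n\log p_n=o(n)$ and the unit combinations $u^\top x_n$ have uniformly bounded moments of some order above two.

Some growth restriction is needed, since very small strata cause a loss of efficiency (Schoenfeld and Tsiatis, 1987).

Let $\Pi_t$ be the projection onto $\mathcal L$ under $\langle\cdot,\cdot\rangle_t$, and define
$$\Sigma_{kl}=\int w_kw_l\,H(s_k\wedge s_l-t)\,\langle1,\lambda\rangle_t\,dt,\tag{2}$$
$$\Delta_{\mathcal L}(w,s)=\int w\,H(s-t)\big\{\langle h_1-h_0,\lambda\rangle_t-\langle D,\lambda-\Pi_t\lambda\rangle_t\big\}dt.\tag{3}$$
We assume that $\Sigma_{kk}>0$. Proofs are in the Supplementary Material.

**Theorem 1.** Assume (C), (CR), (D), (X) and (A). The following hold for every such randomization scheme.

(a) The vector $\{\sqrt n\,\hat U_k-\Delta_{\mathcal L}(w_k,s_k)\}_{k\le q}$ converges in distribution to $N(0,\Sigma)$.

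(b) $\hat\Sigma\xrightarrow{p}\Sigma$. The limit of $\hat\Sigma_{kk}$ is the same if $\hat\varepsilon_i^2$ is replaced by $\hat I_i(1-\hat I_i)$ on the risk set, as in the usual log-rank variances.

(c) If $h_0=h_1$, then $\Delta_{\mathcal L}=0$ and $\mathcal T_k\xrightarrow{d}N(0,1)$. In particular, the tests are valid.

The matrix $\Sigma$ depends neither on the scheme nor on $\mathcal L$. It is the covariance of the ordinary log-rank process under simple randomization, which has independent increments in calendar time (Tsiatis, 1982). Standard stopping boundaries therefore apply unchanged.

Covariates enter only through the last term of (3). This term has a sign for the following class of effects.

**(TC)** For almost every $t$, $\ D(t,W)=a(t)\lambda(t,W)+b(t)$ almost surely, with $a(t)\ge0$.

The term $a\lambda$ arises when the cumulative hazard is evaluated at $t-n^{-1/2}a(t)$ instead of $t$, that is, when treatment delays failure by a time change common to all patients. Subject to the regularity in (A), and with $\theta>0$, the class includes:

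- the Cox model $\lambda_0(t)\exp\{r(W)-\theta I/\sqrt n\}$, with $a(t)=\theta\int_0^t\lambda_0/\lambda_0(t)$;
- the accelerated failure time model, with $a(t)=\theta t$ and errors that may depend on $W$;
- the transformation model $\phi(T)=\theta I/\sqrt n+r(W)+\text{error}$, with $a=\theta/\phi'$, and hence proportional odds;
- additive hazards effects, with $a=0$.

The function $r$ is arbitrary and may involve unobserved components of $W$. General $a$ allows delayed and waning effects.

**Theorem 2.** Assume (C), (CR), (A) and (TC). Let $\mathcal L_{\rm L}\subset\mathcal L\subset\mathcal L'$, with projections $\Pi_t$ and $\Pi_t'$ onto the last two spaces.

(a) For every $w\ge0$ and $s$,
$$\Delta_{\mathcal L'}(w,s)-\Delta_{\mathcal L}(w,s)=\int w\,H(s-t)\,a(t)\,\|\Pi_t'\lambda-\Pi_t\lambda\|_t^2\,dt\ \ge\ 0 .$$

(b) Let each space be used with a design for which (D) and (X) hold. Fix $w_k\ge0$ and constants $c_k$, and reject if $\mathcal T_k>c_k$ for some $k$. The limiting size is the same for both spaces, and the power with $\mathcal L'$ is at least the power with $\mathcal L$ minus $o(1)$. The same holds for the probability of rejecting by any given analysis.

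(c) If $D\ge0$, then $0\le\Delta_{\mathcal L}(1,s)\le\Delta_{\mathcal L'}(1,s)$. Hence the two-sided test and the Pitman efficacy also improve.

The gain is the additional variation in the hazard that the new regressors explain. Nothing is assumed about how well they fit.

Two benchmarks are special cases of Theorem 2. One is the log-rank test under simple randomization, the design under which it has its nominal size. The other is the stratified log-rank test under the design actually used.

## 4 Stratified Log-Rank Test

By Theorem 1, the stratified and unstratified tests have the same limiting variance under simple randomization. Comparing them therefore amounts to comparing the drifts (3).

**Theorem 3.** Assume (C), (CR) and (A).

(a) Under (TC), refining a stratification never lowers the drift, for any $w\ge0$.

(b) Conversely, suppose that $W$ is nonatomic, that $\lambda(t,W)$ is nonconstant for almost every $t$, and that $H(s-\tau)>0$. Suppose that no division of the range of $W$ into two strata lowers the drift for any bounded $w\ge0$. Then (TC) holds.

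(c) Let $w=1$ and $W=Z$, and let $G_0,G_1$ be free of $W$. If $SD=g(S)$ for a nonnegative concave function $g$ on $[0,1]$, then stratifying by $Z$ does not lower the drift.

Parts (a) and (b) settle the standing problem for a fixed number of strata. Stratification is safe for all strata and all weights exactly under (TC). Under any other effect, some stratified weighted test is strictly less powerful than its unstratified version.

Part (c) is an additional positive result for the unweighted test, with unrelated baseline hazards across strata. It covers stratified proportional hazards, where $g(u)=-\theta u\log u$, and stratified proportional odds, where $g(u)=\theta u(1-u)$.

## 5 Efficiency under the Cox Model

Let $X$ be a bounded vector of observed covariates. Let $\mathcal L_0$ be a fixed finite-dimensional space of square integrable functions that contains all functions of $Z$. We add one regressor, the Cox risk score, and write $\mathcal L(\beta)$ for the span of $\mathcal L_0$ and $\exp(\beta^\top X)$. The next result allows $\beta$ and the analysis time to be chosen from the data, using Le Cam's device of rounding.

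**Proposition 1.** Assume (C), (CR), (D) and (A), and let $\exp(\beta_*^\top X)\notin\mathcal L_0$. Suppose that $(\hat\beta,\hat s)$ lies on a lattice of mesh $\epsilon_n\to0$, and that $(\hat\beta-\beta_*,\hat s-s)=O_p(\epsilon_n)$ under $H_0$. Then replacing $\beta_*$ by $\hat\beta$, or $s$ by $\hat s$, changes $\sqrt n\,\hat U_k$ and $\hat\Sigma$ by $o_p(1)$.

For example, $\hat\beta$ may be the rounded partial likelihood estimator from a misspecified model, and $\hat s$ the rounded time at which a planned number of events is reached.

Now fix $s$ and put $\sigma^2=\int H(s-t)\langle1,\lambda\rangle_tdt>0$. Consider the proportional hazards alternative $h_{0n}=0$, $h_{1n}=\theta>0$, and tests based on the data available at time $s$.

**Theorem 4.** Assume (C) and (D).

(a) The limiting power of every valid test is at most $\Phi(\theta\sigma-z_\alpha)$.

(b) Under (CR) and (X), $\mathcal T_{\rm LS}$ attains this bound if $\int\|\lambda-\Pi_t\lambda\|_t^2dt\to0$. In particular, it does so with $\mathcal L(\hat\beta)$ as in Proposition 1 if $\lambda=\lambda_0(t)\exp(\beta_*^\top X)$.

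(c) Assume (CR) and simple randomization. Suppose that $\lambda(t,W)$ is nonconstant for a set of $t$ of positive measure on which $H(s-t)>0$. Then there is an alternative with $h_{0n}=0$ and $h_{1n}=h\ge0$ at which every valid test attaining the bound has strictly smaller limiting power than the log-rank test.

With $\mathcal L(\hat\beta)$, one test thus meets all three requirements of Section 1, the second over the class (TC). Augmented tests are never less powerful than the log-rank test. By (c), they are strictly less efficient than $\mathcal T_{\rm LS}$ under a correct Cox model with prognostic covariates, whatever augmentation is used.

## 6 Censoring at Random

We now drop (CR) and (X), and strengthen the balance requirement.

**(D′)** Condition (D) holds, and $E\{\sum_{i\le m}1(Z_i=z)(I_i-\pi)\}^2\le Km$ for all $z$ and $m\le n$.

This covers simple randomization and stratified permuted blocks. It also covers Pocock–Simon minimization with equal allocation and squared imbalances (Hu and Zhang, 2020, Theorem 3.2).

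Let $\delta_n$ and $\gamma_n$ be the suprema over $t$ of the $L^2$ distances from $\lambda(t,\cdot)$ and $\mu(t,\cdot)$, respectively, to $\mathcal L_n$.

**Theorem 5.** Assume (C), (D′) and (A), and suppose that
$$p_n=o(n),\qquad\gamma_n\to0,\qquad\delta_n^2\log n\to0,\qquad\sqrt n\,\delta_n\gamma_n\to0 .$$
Then Theorem 1(a) and (c) hold with $\Delta(w,s)=\int wH(s-t)\langle h_1-h_0,\lambda\rangle_tdt$, and $\hat\Sigma\xrightarrow{p}\Sigma$. In particular, $\mathcal T_{\rm LS}$ attains the bound in Theorem 4(a).

Suppose that $W$ is observed and has any distribution on $[0,1]^d$, and that $\lambda$ and $\mu$ are Hölder in $W$, uniformly in $t$. If their positive exponents sum to more than $d/2$, then piecewise polynomials with $p_n\asymp n/\log n$ satisfy the conditions. No censoring weights are needed.

Product conditions of this kind are familiar from series estimation (Donald and Newey, 1994) and from doubly robust estimation of hazard differences (Dukes et al., 2019). Here the assignments may be dependent.

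---

# Supplementary Material

Calculations are under the fixed null distribution unless stated otherwise, and $c$ is a generic constant free of $n$ and $t$. Let $\mathcal D=(Z_i,I_i)_{i\le n}$ and $J_i(t)=1(v_i+t\le s)$.

The processes $dM_i=dN_i-Y_i\lambda(t,W_i)dt$ define orthogonal martingales for the filtration generated by $\mathcal D$, all the $W_i$, and follow-up to patient time $t$. Given $\mathcal D$, the patients are independent, and
$$E\{Y_i(t)f(W_i)\mid\mathcal D\}=E(G_jSf\mid Z=z)\quad\text{if }(Z_i,I_i)=(z,j).\tag{S1}$$

For fixed $(s,t)$, vectors are indexed by $R=R(s,t)$, and $P$ is the least squares projection matrix. The vector $\xi$ has entries $\xi_i=I_i-\mu(t,W_i)$. A function of $(t,W)$ also denotes the vector of its values on $R$. Except in the proof of Theorem 5, we put $\tilde\lambda=\Pi_t\lambda$ and $e=\lambda-\tilde\lambda$.

## S1 Lemmas

**Lemma S1.** Assume (C) and (D).

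(a) If $y_n\to y$ and $H$ is continuous at $y$, then
$$n^{-1}\#\{i:Z_i=z,\ I_i=j,\ v_i\le y_n\}\xrightarrow{p}\mathrm{pr}(Z=z)\,\pi_jH(y).$$

(b) For the data at time $s\le\infty$, the log likelihood ratio of (A) to the null is
$$-n^{-1/2}\sum_i\Gamma_i-\tfrac12\int H(s-t)\sum_j\pi_jE(G_jSh_j^2\lambda)\,dt+o_p(1),\qquad\Gamma_i=\int J_ih_{I_i}dM_i .$$
The two sequences of distributions are mutually contiguous.

**Lemma S2.** Assume (C), (CR), (D) and (X), and use the risk sets $R(s_n,t)$ with $s_n\to s$. Then
$$\int E|P\xi|^2dt=o(n),\qquad\int E|\xi^\top Pe|\,dt=o(\sqrt n).$$

**Lemma S3.** Assume (C) and (D′). Let $Q$ be an orthogonal projection of rank at most $k$ that is a function of $(W_i)_{i\in R}$ and is equivariant under relabeling of patients. Then $E|Q\xi|^2\le k+c\log n$.

## S2 Technical Proofs

### S2.1 Proofs of Lemmas

**Proof of Lemma S1.**

(a) The set $\{i:v_i\le y_n\}$ is an initial segment of length $nH(y)+o(n)$. Apply (D) and the law of large numbers.

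(b) The likelihood factors for covariates, assignments and censoring cancel. What remains is
$$\sum_i\int J_i\big\{\log(1-n^{-1/2}h_{I_in})\,dN_i+n^{-1/2}h_{I_in}Y_i\lambda\,dt\big\}.$$
Expanding the logarithm and using bounded convergence gives
$$-n^{-1/2}\sum_i\Gamma_i-(2n)^{-1}\sum_i\int J_ih_{I_i}^2dN_i+o_p(1).$$
Given $\mathcal D$, the summands are independent and bounded. By (a) and (S1), the second term has the stated limit, and the first is asymptotically centered normal with variance equal to the stated integral. Contiguity follows from Le Cam's first lemma (van der Vaart, 1998, Chapter 6). ∎

**Proof of Lemma S2.**

Call a covariate value *large* if $|x_n|>\zeta_n$. The constant function 1 is a unit vector of $\mathcal L$, so a large value has probability at most $\eta_n$. The coefficient vector of $\tilde\lambda$ has bounded norm. Hence
$$Ee^2\le c,\qquad|e|\le c(1+|x_n|),\qquad E\{e^21(\text{large})\}\le c\eta_n .\tag{S2}$$
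Also $p_n(1-\eta_n)\le\zeta_n^2$, so $p_n=o(n)$.

*Step 1: exchangeability.* Fix $t$. By (CR), given $(\mathcal D,R)$ the $W_i$ with $i\in R$ are independent. In stratum $z$ their law is $F_z(dw)\propto\rho(t,w)\,\mathrm{pr}(dw\mid Z=z)$, whatever the treatment or entry time.

Write $\xi=\bar\xi+\xi^\circ$, where $\bar\xi$ replaces each entry by its stratum mean in $R$. By (X), $P\bar\xi=\bar\xi$.

The conditional law of the $W_i$ is invariant under permutations within strata, and $P$ and $Pe$ are permuted along with them. So $\xi^\circ$ may be replaced by an independent uniform within-stratum permutation of itself, without changing the law of $|P\xi^\circ|$ or of $\xi^{\circ\top}Pe$. The permuted vector is centered. Its covariance matrix is block diagonal, and each block is a sample variance of binary values times a centering matrix, so it has norm at most one. Therefore
$$E|P\xi^\circ|^2\le p_n,\qquad E|\xi^{\circ\top}Pe|\le E|Pe| .$$

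Since $1(Z=z)\in\mathcal L$, the function $e$ has mean zero under each $F_z$. Thus $E(\bar\xi^\top e)^2\le cE|\bar\xi|^2$, and
$$E|P\xi|^2\le E|\bar\xi|^2+p_n,\qquad E|\xi^\top Pe|\le c(E|\bar\xi|^2)^{1/2}+E|Pe| .$$
We have $|\bar\xi|^2\le n$ and $E|Pe|^2\le cn$ uniformly in $t$. By uniform integrability and dominated convergence, it suffices to prove
$$|\bar\xi|^2=o_p(n),\qquad|Pe|^2=o_p(n)\tag{S3}$$
for each $t$ such that $H$ is continuous at $s-t$.

*Step 2: stratum counts.* If $H(s-t)=0$, then $R$ lies in a nonrandom set of $o(n)$ patients, and (S3) is immediate.

Otherwise, let $m_z$ be the number of members of $R$ in stratum $z$. By Lemma S1(a), (S1) and the conditional law of large numbers, the treated fraction among them tends to $\mu(t)$. This gives the first half of (S3). In the same way,
$$m_z/n\xrightarrow{p}\kappa\,E\{\rho1(Z=z)\},\tag{S4}$$
with $\kappa>0$ free of $z$.

*Step 3: the projection of $e$.* Let $e^*=e\,1(\text{not large})$. By (S2), $E|e-e^*|^2\le cn\eta_n$, so it is enough to bound $|Pe^*|^2$.

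Put $u=\sum_{i\in R}x_n(W_i)e_i^*$ and $A=\sum_{i\in R}x_n(W_i)x_n(W_i)^\top$. When $A$ is invertible, $|Pe^*|^2=u^\top A^{-1}u$. Given $(\mathcal D,R)$, the mean of $u$ is
$$\sum_zm_zF_z(x_ne)-\sum_zm_zF_z\{x_ne1(\text{large})\},$$
where $F_z(\cdot)$ denotes expectation under $F_z$.

By Cauchy–Schwarz against unit vectors, $|F_z(x_ne)|\le c$ and $|F_z\{x_ne1(\text{large})\}|\le c\eta_n^{1/2}$. Moreover,
$$\sum_zE\{\rho1(Z=z)\}F_z(x_ne)=E(\rho x_ne)=0 .$$
So (S4) shows that the conditional mean of $u$ has norm $o_p(n)$. The trace of its conditional covariance is at most $cn\zeta_n^2=o(n^2)$. Hence $|u|=o_p(n)$.

For $A$ we use the matrix Chernoff bound (Tropp, 2012, Theorem 1.1). It concerns a sum of independent positive semidefinite $p\times p$ matrices of norm at most $\zeta^2$, whose mean is at least $\nu$ times the identity. The probability that the sum has an eigenvalue below $\nu/2$ is at most $p\exp\{-\nu/(8\zeta^2)\}$.

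Apply this conditionally to the terms of $A$ with non-large covariates. We may take $\nu=c^{-1}(1-\eta_n)\min_zm_z$. By (X) and (S4), the smallest eigenvalue of $A$ exceeds a positive multiple of $n$ with probability tending to one. Thus $|Pe^*|^2=o_p(n)$. ∎

**Proof of Lemma S3.**

Only the first $m=\#\{i:v_i+t\le s\}$ patients are involved, and we may assume $m\ge1$. Let $\mathbf m$ be their table of counts by stratum and treatment. The variable $\chi=|Q\xi|^2$ is a symmetric function of their $(W_i,I_i,Y_i(t))$. Its law given $\mathbf m$ is therefore the same as under simple randomization, which we denote by the subscript 0.

Under simple randomization, given all $(W_i,Y_i(t))$, the entries of $\xi$ are independent and centered, and each ranges over an interval of length one. Let $\mathcal N$ be an independent standard normal vector. Hoeffding's lemma gives
$$E_0\exp(\chi)=E_0\exp(\sqrt2\,\mathcal N^\top Q\xi)\le E_0\exp(|Q\mathcal N|^2/4)\le2^{k/2}.$$
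By Jensen's inequality,
$$E(\chi\mid\mathbf m)\le\log E_0\{\exp(\chi)\mid\mathbf m\}\le k-\log\mathrm{pr}_0(\mathbf m).$$

A multinomial table with $r$ cells has probability at least $(m+1)^{-r}\exp(-m\,\mathrm{KL})$, where KL is the divergence of its empirical law from the cell probabilities (Cover and Thomas, 2006, Theorem 11.1.4). Also, $m\,\mathrm{KL}$ is at most Pearson's chi-square statistic, whose expectation is bounded under (D′). Taking expectations completes the proof. ∎

### S2.2 Proofs of Theorems

**Proof of Theorem 1.**

*Step 1: linearization.* Fix $(w,s)$. Since $\mathcal L$ contains the constants and $\tilde\lambda$, we have $\hat\varepsilon=-\xi+P\xi$ and $\hat\varepsilon^\top\tilde\lambda=0$. Put $\varphi_i=wJ_i(I_i-\mu)$ and
$$d\tilde M_i=dN_i-Y_i\tilde\lambda\,dt=dM_i+Y_ie\,dt,\qquad\psi_i=\int\varphi_i\,d\tilde M_i .$$
Then, exactly,
$$n\hat U=-\sum_i\psi_i+\sum_i\int wJ_i(P\xi)_i\,dM_i+\int w\,\xi^\top Pe\,dt .$$
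The middle term is a martingale integral with second moment at most $c\int E|P\xi|^2dt$. By Lemma S2,
$$\sqrt n\,\hat U=-n^{-1/2}\sum_i\psi_i+o_p(1).\tag{S5}$$

*Step 2: moments.* By (S1) and (CR), $E(Y_ie\mid\mathcal D)$ is proportional to $\langle e,1(Z=z)\rangle_t=0$. Hence $E(\psi_i\mid\mathcal D)=0$.

Let $\varphi_i'$ and $\psi_i'$ correspond to a second pair $(w',s')$. If $\tilde M_i$ puts mass at $t$, then the patient was at risk and had not failed at any $u<t$. Therefore
$$\psi_i\psi_i'=\int\varphi_i\varphi_i'\,dN_i-\iint_{u<t}\{\varphi_i(u)\varphi_i'(t)+\varphi_i'(u)\varphi_i(t)\}\,\tilde\lambda(u,W_i)\,du\,d\tilde M_i(t).$$
Take conditional expectations given $\mathcal D$ and average over $i$. By Lemma S1(a), (S1) and (1), the first term converges to the entry (2).

In the second term, $d\tilde M_i(t)$ may be replaced by $Y_i(t)e(t,W_i)dt$. For almost every $(u,t)$, Lemma S1(a) shows that the total coefficient of cell $(z,j)$ converges to $\mathrm{pr}(Z=z)$ times a quantity free of $z$. The conditional expectations multiplying these coefficients are bounded, by (S2). Summing over $z$ thus leaves, up to $o_p(1)$, a linear combination of
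$$E\{G_j(t,W)S(t,W)\,\tilde\lambda(u,W)\,e(t,W)\},\qquad j=0,1 .$$
Each is proportional to $\langle\tilde\lambda(u,\cdot),e(t,\cdot)\rangle_t$, which is zero because $\tilde\lambda(u,\cdot)\in\mathcal L$. By dominated convergence, the average conditional covariance converges in probability to $\Sigma$.

Next take $\Gamma_i$ from Lemma S1(b) with $s=\infty$, and put $D_j=\int_0^th_j\lambda\,du$. On $\{Y_i(t)=1\}$, the part of $\Gamma_i$ accumulated before $t$ equals $-D_{I_i}(t,W_i)$, and the remaining part has conditional mean zero. Thus, in cell $(z,j)$,
$$E(\psi_i\Gamma_i\mid\mathcal D)=\int\varphi_i\,E\{G_jS(h_j\lambda-D_je)\mid Z=z\}\,dt .$$
By (1), $\pi_jG_jS(j-\mu)$ equals $\rho$ for $j=1$ and $-\rho$ for $j=0$. The average of these covariances is therefore $\Delta_{\mathcal L}(w,s)+o_p(1)$.

*Step 3: normality.* We have $|\psi_i|\le c\{1+\int|e(t,W_i)|dt\}$. By (S2), this is $o(\sqrt n)$ uniformly on non-large covariates, and $E\{\psi_i^21(\text{large})\mid\mathcal D\}\le c\eta_n$. The $\Gamma_i$ are bounded. So Lindeberg's condition holds given $\mathcal D$.

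Along any subsequence on which the bounded drifts converge, the sums (S5) and the log likelihood ratio are jointly asymptotically normal, with covariances equal to the limiting drifts. Le Cam's third lemma (van der Vaart, 1998, Example 6.7) gives (a).

*Step 4: variance estimators.* By Lemma S2,
$$E\,\frac1n\sum_i\int J_i(P\xi)_i^2\,dN_i\le\frac Kn\int E|P\xi|^2dt\to0 .$$
By Cauchy–Schwarz, we may replace $\hat\varepsilon_i$ by $-J_i\xi_i$ in $\hat\Sigma$. Since $\hat I_i=\mu+(P\xi)_i$, we may likewise replace $\hat I_i(1-\hat I_i)$ by $\mu(1-\mu)$.

The conditional law of large numbers gives the limit (2) in both cases, using (1) and $\sum_j\pi_jG_jS\mu(1-\mu)=\rho$. Contiguity extends this to (A), which proves (b). Part (c) follows from (3). ∎

**Proof of Theorem 2.**

(a) By (3), for any alternative,
$$\Delta_{\mathcal L'}-\Delta_{\mathcal L}=\int wH(s-t)\,\langle D,(\Pi_t'-\Pi_t)\lambda\rangle_t\,dt.\tag{S6}$$
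The operator $\Pi_t'-\Pi_t$ is an orthogonal projection that annihilates constants. Under (TC), the inner product is therefore $a(t)\|(\Pi_t'-\Pi_t)\lambda\|_t^2$.

(b) Pass to a subsequence on which the drifts converge. By Theorem 1, the two limiting normal vectors have the same covariance. Their means are zero under the null and are ordered coordinatewise by (a). Each rejection event is increasing and has a boundary of probability zero.

(c) Put $\bar\lambda=\langle1,\lambda\rangle_t/\langle1,1\rangle_t$. Since $\partial_t(SD)=S\{(h_1-h_0)\lambda-D\lambda\}$,
$$\Delta_{\mathcal L_{\rm L}}(1,s)=E\int H(s-t)\frac{\rho}{S}\,d(SD)+\int H(s-t)\,\bar\lambda\,E(\rho D)\,dt .$$
The function $\rho/S=\{(\pi_1G_1)^{-1}+(\pi_0G_0)^{-1}\}^{-1}$ is nonincreasing in $t$. So $H(s-t)\rho/S$ is, almost everywhere, a nonnegative mixture of indicators of intervals $[0,u]$. As $SD$ is nonnegative and vanishes at zero, both terms are nonnegative. Now apply (a). ∎

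**Proof of Theorem 3.**

(a) This is Theorem 2(a) for spaces of stratum indicators.

(b) Let a superscript $\circ$ denote centering under $\langle\cdot,\cdot\rangle_t$. For strata $B$ and $B^c$, the inner product in (S6) equals
$$\langle D^\circ,1_B\rangle_t\,\langle\lambda^\circ,1_B\rangle_t\,/\,\|1_B^\circ\|_t^2 .$$
Since $w\ge0$ is arbitrary, the numerator is nonnegative for almost every $t$. Apply this to a countable algebra generating the Borel sets, and approximate. We obtain a single null set of $t$ outside which the numerator is nonnegative for all $B$.

Fix such a $t$. Lyapunov's convexity theorem states that a finite nonatomic vector measure has convex range. Hence the set of pairs $(\langle D^\circ,1_B\rangle_t,\langle\lambda^\circ,1_B\rangle_t)$ is convex. It is symmetric about the origin, by taking complements.

If $D^\circ$ and $\lambda^\circ$ were linearly independent, this set would not lie in a line. It would then contain a neighborhood of the origin, and so a pair with negative product, a contradiction. Thus $D^\circ=a(t)\lambda^\circ$. The numerator is then $a(t)\langle\lambda^\circ,1_B\rangle_t^2$, and $\lambda^\circ\ne0$ forces $a(t)\ge0$.

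(c) Here $\rho/S$ is nonrandom, and $\bar\lambda$ is the hazard of $\bar S=ES$. By (S6), the gain is
$$\int H(s-t)(\rho/S)\,E\{g(S)(\lambda-\bar\lambda)\}\,dt .$$
By the mixture argument in the proof of Theorem 2(c), it suffices to show that the integral of the expectation over each $[0,u]$ is nonnegative.

The function $\Psi(y)=\int_y^1g(x)x^{-1}dx$ is convex, because $g(x)/x$ is nonincreasing. Two applications of Jensen's inequality give
$$\int_0^uE\{g(S)\lambda\}dt=E\Psi\{S(u,W)\}\ge\Psi\{\bar S(u)\}=\int_0^ug(\bar S)\bar\lambda\,dt\ge\int_0^uE\{g(S)\}\bar\lambda\,dt .\qquad∎$$

**Proof of Proposition 1.**

First take nonrandom $(\beta_n,s_n)\to(\beta_*,s)$. The regressors have a square integrable envelope, and their Gram matrices converge to a nonsingular limit. Hence (X) holds with $\zeta_n=n^{1/4}$, and the functions $\tilde\lambda(t,\cdot)$ converge in $L^2$, uniformly in $t$.

Lemma S2 allows $s_n$, so (S5) and Step 4 of the proof of Theorem 1 apply along the sequence. Given $\mathcal D$, the differences $\psi_i(\beta_n,s_n)-\psi_i(\beta_*,s)$ are independent and centered. Their second moments tend to zero uniformly in $i$, since $J_i$ changes only on an interval of length $|s_n-s|$. This proves the claim for nonrandom sequences.

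With probability arbitrarily close to one, $(\hat\beta,\hat s)$ is one of a bounded number of lattice points, all tending to $(\beta_*,s)$. A union bound and contiguity finish the proof. ∎

**Proof of Theorem 4.**

(a) Let $\mathbb Q_n$ be the null sequence with $h_{0n}=h_{1n}=\theta\mu$, and let $L_n$ be the likelihood ratio of the proportional hazards alternative to $\mathbb Q_n$. Apply Lemma S1(b) twice. Since $\sum_j\pi_jG_jS(j-\mu^2)=\rho$,
$$\log L_n=\theta V_n-\theta^2\sigma^2/2+o_p(1),\qquad V_n=-n^{-1/2}\sum_i\int J_i\xi_i\,dM_i .$$
The conditional central limit theorem and Le Cam's third lemma show that, under (A),
$$V_n\xrightarrow{d}N(\Delta_*,\sigma^2),\qquad\Delta_*=\int H(s-t)\langle h_1-h_0,\lambda\rangle_t\,dt .$$
The mean is zero under $\mathbb Q_n$ and $\theta\sigma^2$ under the alternative. The Neyman–Pearson lemma gives the bound.

(b) By (3) and Cauchy–Schwarz, $\Delta_{\mathcal L}(1,s)\to\theta\sigma^2$. Under the Cox model, $\lambda(t,\cdot)\in\mathcal L(\beta_*)$, and Proposition 1 applies.

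(c) Let $\phi_n$ be a valid test attaining the bound. Put $\ell=\exp(\theta\sigma z_\alpha-\theta^2\sigma^2/2)$ and $\phi_n^*=1(L_n>\ell)$. Comparing the sizes and powers of the two tests gives
$$E_{\mathbb Q_n}\{|\phi_n^*-\phi_n|\,|L_n-\ell|\}=E_{\mathbb Q_n}\{(\phi_n^*-\phi_n)(L_n-\ell)\}\to0 .$$
Since $L_n$ has a continuous limit law, $\phi_n-1(V_n>\sigma z_\alpha)\to0$ in probability. By contiguity, $\phi_n$ has limiting power $\Phi(\Delta_*/\sigma-z_\alpha)$ under every alternative (A).

Take $h_0=0$ and $h_1=h$. By (3) and Fubini's theorem,
$$\Delta_{\mathcal L_{\rm L}}(1,s)-\Delta_*=-E\int h\lambda\,\Xi\,du,\qquad\Xi(u,W)=\int_u^\tau H(s-t)\rho\,(\lambda-\bar\lambda)\,dt .$$
We have $E\,\Xi(u,W)=0$ for every $u$. The function $\Xi$ is not zero almost everywhere, since otherwise $H(s-t)(\lambda-\bar\lambda)$ would be. Hence $\{\Xi<0\}$ has positive measure. With $h=1(\Xi<0)$, the log-rank test has strictly larger drift and the same limiting variance. ∎

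**Proof of Theorem 5.**

Now let $e$ and $f$ be the residuals of $\lambda(t,\cdot)$ and $\mu(t,\cdot)$ from their ordinary $L^2$ projections onto $\mathcal L_n$. Write $P^\perp$ for the identity minus $P$. Then $-\hat\varepsilon=P^\perp(\xi+f)$, and
$$-n\hat U=\sum_i\int wJ_i\xi_i\,dM_i+\sum_i\int wJ_i(P^\perp f-P\xi)_i\,dM_i+\int w\,(f+\xi)^\top P^\perp e\,dt .$$

By Lemma S3, uniformly in $t$,
$$E|P^\perp f-P\xi|^2\le2n\gamma_n^2+2p_n+c\log n=o(n).\tag{S7}$$
So the second term is $o_p(\sqrt n)$.

For the third term, Cauchy–Schwarz gives $E|f^\top P^\perp e|\le n\gamma_n\delta_n=o(\sqrt n)$. Let $Q$ be the projection onto the line spanned by $P^\perp e$, with $Q=0$ if that vector vanishes. Lemma S3 gives
$$E|\xi^\top P^\perp e|\le(E|e|^2)^{1/2}(E|Q\xi|^2)^{1/2}\le c\,\delta_n(n\log n)^{1/2}=o(\sqrt n).$$

Thus $\sqrt n\,\hat U=-n^{-1/2}\sum_i\int wJ_i\xi_i\,dM_i+o_p(1)$. Given $\mathcal D$, the summands are independent, centered and bounded. By Lemma S1(a), (S1) and (1), their average covariance tends to (2), and their average covariance with $\Gamma_i$ tends to $\int wH(s-t)\langle h_1-h_0,\lambda\rangle_tdt$.

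Le Cam's third lemma gives the limit law. Consistency of $\hat\Sigma$ follows as in Step 4 of the proof of Theorem 1, with (S7) in place of Lemma S2. Under proportional hazards with $w=1$, the drift is $\theta\sigma^2$. ∎
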